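\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hk}{\mathcal{H}_{k}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sumh}{\sideset{}{^h}{\sum}_{f}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assu}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Poincar\'e series and functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the averaged Voronoi formula and the functional equations that Kwan and Leung obtained from the Petersson trace formula. The geometric side is kept as a sum over matrices, and regrouping it once produces both the dual sum and the root number. Kloosterman sums, oscillatory integral estimates and the theory of newforms are not needed.
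\end{abstract}

\subjclass[2020]{11F66, 11F72, 11F11, 11L05}
\keywords{Functional equation, Voronoi formula, Poincar\'e series, Petersson formula, Gauss sum}

\maketitle

\section{Introduction}

Hecke \cite{Hecke} showed that the $L$-function of a cusp form at $s$ is related to the $L$-function of a second form at $1-s$. In the presence of a level and a nebentypus, most of the work lies in what comes next: the second form has to be recognized as the dual of the first, and the constant between them, the \emph{root number}, has to be computed. This is usually done with the theory of newforms \cite{AL70, Li75, AL78}.

\subsection{Beyond Endoscopy}

Langlands \cite{Lan04} proposed to read the analytic properties of $L$-functions from the geometric side of a trace formula, and Venkatesh \cite{Ven02, Ven04} carried this out in several cases with the formulae of Petersson and Kuznetsov. Herman \cite{Her12} sought the functional equation in this way. Kwan and Leung \cite{KL} corrected and extended his work, and obtained the root number from a comparison of Kloosterman sums.

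In this article we reprove all of the main theorems of \cite{KL}. As there, the automorphic input is Petersson's formula, and the $L$-function is reached through smooth sums of its coefficients. The difference is that the geometric side is never expanded in Kloosterman sums.

\subsection{Set-up}

Fix integers $D\ge 1$ and $k\ge 3$, and a Dirichlet character $\chi \ (\mathrm{mod}\ D)$ with $\chi(-1)=(-1)^k$. Put $\kappa:=(k-1)/2$ and $e(z):=e^{2\pi i z}$. Real matrices of positive determinant act on functions on the upper half-plane $\mathbb{H}$ by
\[
 (F|\delta)(z) := \frac{(\det \delta)^{k/2}}{(cz+d)^{k}}\, F\Big(\frac{az+b}{cz+d}\Big), \qquad \delta=\mat abcd .
\]
We write $\delta_{11}$ for the upper left entry of $\delta$. Let $S_k(D,\chi)$ consist of the holomorphic cusp forms with $f|\gamma=\overline{\chi}(\gamma_{11})f$ for $\gamma\in\Gamma_0(D)$, and let $\langle f_1,f_2\rangle:=\int_{\Gamma_0(D)\backslash\mathbb{H}} f_1\overline{f_2}\,y^{k-2}\,dx\,dy$. To a form
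\[
 f(z)=\sum_{n\ge 1} a_f(n)\,n^{\kappa}e(nz) \qquad\text{we attach}\qquad
 \LL(s,f):=\sum_{n\ge 1}\frac{a_f(n)}{n^s}, \quad \overline{\LL}(s,f):=\overline{\LL(\overline{s},f)} .
\]
The boundedness of $y^{k/2}|f(z)|$ gives the trivial bound $a_f(n)\ll_f n^{1/2}$, so these series converge absolutely for $\re s>3/2$.

The remaining notation is
\begin{gather*}
 \sumh x_f := \frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\in\mathcal{B}}\frac{x_f}{\langle f,f\rangle}, \qquad
 \epsilon_\chi := \frac{1}{\sqrt D}\sum_{j\ (\mathrm{mod}\ D)}\chi(j)\,e\Big(\frac jD\Big), \\
 (\Hk g)(x) := 2\pi\int_0^\infty g(y)\,J_{k-1}(4\pi\sqrt{xy})\,dy, \qquad
 \gamma_k(s):=(2\pi)^{-s-\kappa}\,\Gamma(s+\kappa),
\end{gather*}
where $\mathcal{B}$ is an orthogonal basis of $S_k(D,\chi)$.\footnote{The gamma factor of \cite{KL} is a constant multiple of ours. Only the ratio $\gamma_k(1-s)/\gamma_k(s)$ enters the theorems.} An integer $\ell\ge1$ is always factored as $\ell=\ell_0\ell'$ with $\ell_0\mid D^\infty$ and $\gcd(\ell',D)=1$. For $D>1$, the functional equations of \cite{KL} are stated under the following hypothesis.

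\begin{assu}\label{assu}
The space $S_k(D,\chi)$ has an orthogonal basis $\mathcal{B}^*$ each of whose members satisfies
\begin{enumerate}
 \item $\overline{a_f(n)}=\overline{\chi}(n)\,a_f(n)$ for $\gcd(n,D)=1$;
 \item $a_f(mn)=a_f(m)\,a_f(n)$ for $m\mid D^\infty$ and $n\ge 1$.
\end{enumerate}
\end{assu}

\subsection{Main results}

For $k\ge 4$, the next three statements are Thm.~1.2--1.4 of \cite{KL}.

\subsubsection{Primitive nebentypus}

\begin{thm}\label{thmVor}
Let $\chi$ be primitive. For every orthogonal basis $\mathcal{B}$, every $\ell\ge1$ and every $g\in C_c^\infty(0,\infty)$,
\[
 \sumh \overline{a_f(\ell)}\sum_{n\ge1}a_f(n)g(n)
 = \frac{i^k\chi(-1)\epsilon_\chi}{\sqrt D}\ \sumh a_f(\ell')\overline{\chi}(\ell')\sum_{n\ge1}\overline{a_f(\ell_0Dn)}\,(\Hk g)\Big(\frac nD\Big).
\]
\end{thm}

\begin{thm}\label{thmFE}
Let $\chi$ be primitive and let $f\in\mathcal{B}^*$, with $\mathcal{B}^*$ as in Assumption \ref{assu}. Then $\LL(s,f)$ and $\overline{\LL}(s,f)$ extend to entire functions, and
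\[
 \LL(s,f)= i^k\chi(-1)\epsilon_\chi\,\overline{a_f(D)}\,D^{\frac12-s}\,\frac{\gamma_k(1-s)}{\gamma_k(s)}\,\overline{\LL}(1-s,f).
\]
\end{thm}

\subsubsection{Trivial nebentypus}

\begin{thm}\label{thmtriv}
Let $k\ge4$ be even, $D$ square-free, and $\chi$ the trivial character $(\mathrm{mod}\ D)$.
\begin{enumerate}
 \item For every orthogonal basis $\mathcal{B}$, every $\ell\ge1$ and every $g\in C_c^\infty(0,\infty)$,
 \[
 \sumh \overline{a_f(\ell)}\sum_{n\ge1}a_f(n)g(n)
 = \mu(D)\,i^k\ \sumh a_f(\ell')\sum_{n\ge1}\overline{a_f(\ell_0Dn)}\,(\Hk g)\Big(\frac nD\Big).
 \]
 \item Let $D>1$ and $f\in\mathcal{B}^*$, with $\mathcal{B}^*$ as in Assumption \ref{assu}. Then $\LL(s,f)$ and $\overline{\LL}(s,f)$ extend to entire functions, and
 \[
 \LL(s,f)= i^k\sqrt D\,\mu(D)\,\overline{a_f(D)}\,D^{\frac12-s}\,\frac{\gamma_k(1-s)}{\gamma_k(s)}\,\overline{\LL}(1-s,f).
 \]
 \item Let $D=1$ and let $f$ be any cusp form of weight $k$. Then $\LL(s,f)$ extends to an entire function, and
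 \[
 \LL(s,f)=i^k\,\frac{\gamma_k(1-s)}{\gamma_k(s)}\,\LL(1-s,f).
 \]
\end{enumerate}
\end{thm}

\subsection{Sketch of argument}

We start from the \emph{dual} side of Thm.~\ref{thmVor} and form the generating series of its coefficients.

\subsubsection{Global ingredient}
Petersson's formula (Lem.~\ref{lemPet}) writes this series as a sum over the integral matrices of determinant $\ell_0D$ whose bottom row is divisible by $D$.

\subsubsection{Local ingredients}
Translation by $1/D$ permutes these matrices, so we sum over its orbits. Each orbit contributes either zero or a Gauss sum (Lem.~\ref{lemGauss}), and the orbits that survive are in bijection with the terms of the Poincar\'e series for the other side of Thm.~\ref{thmVor}. The test function $g$ is brought in afterwards by Fourier inversion (Lem.~\ref{lemarch}).

\subsection{Comments on the assumptions}

Assumption \ref{assu} is used in one line, namely (\ref{useassu}). The restriction $k\ge3$ makes the Poincar\'e series converge absolutely. In particular, weight three needs no special treatment, and neither does level one. The only property of $\chi$ that matters is $\epsilon_{\overline\chi}\neq0$, so the primitive and trivial cases are proved together; see (\ref{genVor}) and (\ref{genFE}).

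\subsection{Related works}

The functional equations above are classical, and our contribution is the proof. It relates to earlier arguments as follows.

\begin{enumerate}
 \item The proof in \cite{KL} applies Poisson summation twice. It also uses Hankel inversion, Weber's integral, and the multiplicativity and vanishing of twisted Kloosterman sums. Analytic continuation and polynomial growth take a further section, based on oscillatory integrals and Weil's bound. None of these is used here. We do owe to \cite{KL} the shape of the identity, including the splitting $\ell=\ell_0\ell'$, and our Steps 2--3 play the role of their comparison of Kloosterman sums. The isolation of one form by linear independence is also taken from \cite{KL}, where it is credited to \cite{Ven02}.

 \item In the classical proof (see \cite[Chp.~6]{Iw97} or \cite[Chp.~14]{IK}), Hecke's integral links $f$ to $f|W$, where $W=\smat{0}{-1}{D}{0}$. One then commutes $W$ with the Hecke operators, applies multiplicity one to see that $f|W$ is proportional to the dual form, and evaluates the constant by composing $W$ with the operator $U_D$. This last calculation is the closest ancestor of our Steps 1--3. Our observation is that, when it is done for $U_{\ell_0D}$ on a Poincar\'e series, it gives the whole identity rather than a single constant. The commutation relations, the adjoints of the Hecke operators and multiplicity one can then be dropped. Nor are an eigenbasis in Thm.~\ref{thmVor} or a discussion of oldforms in Thm.~\ref{thmtriv}(1) required. Unfolding a Hecke operator on a Poincar\'e series, as in Step 1, goes back to Petersson.

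 \item The analytic devices are known. Deriving a summation formula from a modular relation by inverting an integral transform is standard; see \cite[Chp.~4]{IK} and \cite[App.~A]{KMV}. In Sect.~\ref{endgame} we dilate the test function and take a Mellin transform. Deng and Wu \cite{DW} recently used this to shorten the same passage in their trace formula treatment of the symmetric square at level one.
\end{enumerate}

\section{Preliminaries}

\subsection{Integral transforms and Bessel functions}

Write $\widetilde g(s):=\int_0^\infty g(x)x^{s-1}dx$. Every integral in $z$ is taken over the line $\im z=1$ from left to right, and powers of $z/i$ are principal. We quote two classical integrals. The first is Euler's:
\begin{equation}\label{euler}
 \int_0^\infty x^{\kappa}e(xz)\,x^{s-1}\,dx=\gamma_k(s)\,(z/i)^{-s-\kappa} \qquad (z\in\mathbb{H},\ \re s>-\kappa).
\end{equation}
The second (\cite[Sect.~6.2]{Wa}) is obtained by expanding $e(-x/z)$ in powers of $1/z$:
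\begin{equation}\label{bessel}
 \int (z/i)^{-k}\,e(-yz-x/z)\,dz=2\pi\,(y/x)^{\kappa}J_{k-1}(4\pi\sqrt{xy}) \qquad (x,y>0).
\end{equation}

\begin{lemma}\label{lemarch}
Let $g\in C_c^\infty(0,\infty)$. There is a Schwartz function $\phi$ on the line $\im z=1$ such that, for $x>0$,
\begin{equation}\label{superpose}
 g(x)=x^\kappa\int\phi(z)\,e(xz)\,dz, \qquad (\Hk g)(x)=x^\kappa\int\phi(z)\,(z/i)^{-k}e(-x/z)\,dz .
\end{equation}
The last integral is $O_{g,r}(x^{-r})$ for every $r\ge0$, even with absolute values inside. Moreover,
\begin{equation}\label{localFE}
 \widetilde{\Hk g}(1-s)=\frac{\gamma_k(1-s)}{\gamma_k(s)}\,\widetilde g(s) \qquad (\re s<1+\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi(z):=\int_0^\infty g(y)y^{-\kappa}e(-yz)\,dy$. Then $u\mapsto\phi(u+i)$ is the Fourier transform of $g(y)y^{-\kappa}e^{2\pi y}$, so it is Schwartz, and the first formula in (\ref{superpose}) is Fourier inversion. For the second, insert the definition of $\phi$ and apply (\ref{bessel}). The bound holds because $|z|\ge 1$ and $|e(-x/z)|=\exp(-2\pi x/|z|^2)\ll_r x^{-r}|z|^{2r}$ on our line.

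Now let $\Phi(s):=\int\phi(z)(z/i)^{-s-\kappa}dz$, an entire function. Take Mellin transforms in (\ref{superpose}), using (\ref{euler}) at $z$ and at $-1/z$. The double integrals converge absolutely, and we get
\[
 \widetilde g(s)=\gamma_k(s)\Phi(s)\quad(\re s>-\kappa), \qquad \widetilde{\Hk g}(1-s)=\gamma_k(1-s)\Phi(s)\quad(\re s<1+\kappa).
\]
The entire functions $\Phi$ and $\widetilde g/\gamma_k$ therefore coincide, and (\ref{localFE}) follows.
\end{proof}

\subsection{Gauss sums}

\begin{lemma}\label{lemGauss}
Let $\gcd(\ell',D)=1$, and for $a,c\in\Z$ put
\[
 G(a,c):=\sum_{j\ (\mathrm{mod}\ D)}\overline\chi(a+jc)\,e(\ell'j/D).
\]
If $\gcd(c,D)>1$, then $G(a,c)=0$. If $D\mid a$, then $G(a,c)=\overline\chi(c)\chi(\ell')\,\epsilon_{\overline\chi}\sqrt D$.
\end{lemma}

\begin{proof}
If $q:=\gcd(c,D)>1$, the shift $j\mapsto j+D/q$ shows that $G(a,c)=e(\ell'/q)\,G(a,c)$, and $e(\ell'/q)\neq1$. If $D\mid a$, take out the factor $\overline\chi(c)$ and use $\ell'j$ as the variable of summation.
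\end{proof}

\subsection{Petersson's formula}

Let $N:=\{\smat 1j01: j\in\Z\}$ and $e_\ell(z):=e(\ell z)$. The cosets in $N\backslash\Gamma_0(D)$ are indexed by their bottom rows. For $k\ge3$ and $\ell\ge 1$, the Poincar\'e series
\[
 P_\ell^\chi:=\frac12\sum_{\gamma\in N\backslash\Gamma_0(D)}\chi(\gamma_{11})\;e_\ell|\gamma
\]
converges absolutely and lies in the finite-dimensional space $S_k(D,\chi)$; see \cite[Sect.~14.2]{IK}. Put $F^*(z):=\overline{F(-\overline z)}$, so that $f^*$ has the coefficients $\overline{a_f(n)}$. The next lemma is Petersson's formula before the Fourier expansion of its geometric side.

\begin{lemma}\label{lemPet}
For every orthogonal basis $\mathcal{B}$ and every $\ell\ge1$,
\[
 \sumh\overline{a_f(\ell)}\,f=\ell^\kappa P_\ell^\chi \qquad\text{and}\qquad \sumh a_f(\ell)\,f^*=\ell^\kappa P_\ell^{\overline\chi}.
\]
\end{lemma}

\begin{proof}
Unfolding gives
\[
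 \langle f,P_\ell^\chi\rangle=\int_0^\infty\!\!\int_0^1 f(z)\,\overline{e(\ell z)}\,y^{k-2}\,dx\,dy=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\,\ell^{-\kappa}a_f(\ell),
\]
so the first identity is the expansion of $P^\chi_\ell$ in the basis $\mathcal{B}$. The second follows by applying $F\mapsto F^*$, since $\big(e_\ell|\smat abcd\big)^*=e_\ell|\smat a{-b}{-c}d$.
\end{proof}

\section{Proof of Theorem \ref{thmVor}}\label{mainbody}

The character $\chi$ is arbitrary until the last sentence of this section. Fix $\ell\ge 1$ and define
\[
 \alpha(n):=\sumh\overline{a_f(\ell)}\,a_f(n), \qquad \beta(n):=\sumh a_f(\ell')\overline\chi(\ell')\,\overline{a_f(\ell_0Dn)} .
\]
Both are $O(n^{1/2})$. Let $A(z):=\sum_{n\ge1}\alpha(n)n^\kappa e(nz)$ and $B(z):=\sum_{n\ge1}\beta(n)n^\kappa e(nz)$. In Steps 1--3 we prove
\begin{equation}\label{key}
 B=\epsilon_{\overline\chi}\,A|W, \qquad W:=\mat 0{-1}D0 .
\end{equation}
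The sums over matrices below come from finitely many Poincar\'e series, so they may be regrouped freely.

\subsection{Step 1: Petersson}

Let $M:=\ell_0D$. By the orthogonality of additive characters,
\[
 \sum_{j=0}^{M-1}f^*\Big|\mat 1j0M=\sqrt M\,\sum_{n\ge1}\overline{a_f(Mn)}\,n^\kappa e_n .
\]
The second identity of Lem.~\ref{lemPet}, with $\ell'$ in place of $\ell$, thus gives
\[
 B=C\sum_{\gamma\in N\backslash\Gamma_0(D)}\ \sum_{j=0}^{M-1}\overline\chi(\gamma_{11})\;e_{\ell'}\Big|\gamma\mat 1j0M, \qquad C:=\frac{\overline\chi(\ell')\,(\ell')^{\kappa}}{2\sqrt{\ell_0D}} .
\]
Each product $\gamma\smat 1j0M$ has the same first column as $\gamma$, and it belongs to
\[
 \Delta:=\left\{\mat ab{Dc}{Dd}\ :\ a,b,c,d\in\Z,\ \ ad-bc=\ell_0\right\}.
\]
From here on, the letters $a,b,c,d$ refer to this way of writing $\delta\in\Delta$.

Conversely, let $\delta\in\Delta$ with $\gcd(a,D)=1$. Since $\gcd(a,c)$ divides $\ell_0$, and $\ell_0\mid D^\infty$, we have $\gcd(a,Dc)=1$. So some $\gamma\in\Gamma_0(D)$ has the same first column as $\delta$, and $\gamma^{-1}\delta=\smat 1j0M$ with $j\in\Z$. This $\gamma$ is unique up to right multiplication by $\smat 1t01\in N$, which replaces $j$ by $j-tM$. Exactly one choice has $0\le j<M$. The matrices with $\gcd(a,D)>1$ have $\overline\chi(a)=0$, and therefore
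\begin{equation}\label{step1}
 B=C\sum_{\delta\in N\backslash\Delta}\overline\chi(a)\;e_{\ell'}|\delta .
\end{equation}

\subsection{Step 2: Translation by \texorpdfstring{$1/D$}{1/D}}

The group $N':=\{\smat 1{j/D}01: j\in\Z\}$ contains $N$ with index $D$, and it acts freely on $\Delta$ from the left. Its $j$-th element fixes $c$ and $d$, sends $(a,b)$ to $(a+jc,\,b+jd)$, and multiplies $e_{\ell'}|\delta$ by $e(\ell'j/D)$. Grouping (\ref{step1}) into $N'$-orbits, we obtain
\begin{equation}\label{step2}
 B=C\sum_{\delta\in N'\backslash\Delta}G(a,c)\;e_{\ell'}|\delta
\end{equation}
for any choice of representatives. By Lem.~\ref{lemGauss}, only the orbits with $\gcd(c,D)=1$ contribute.

\subsection{Step 3: Petersson in reverse}

Suppose $\gcd(c,D)=1$. Since $\gcd(c,d)$ divides $\ell_0$, we have $\gcd(c,Dd)=1$. Conversely, if $\gcd(c,Dd)=1$, then $ad-bc=\ell_0$ is solvable, and its solutions $(a,b)$ form a single $N'$-orbit. Hence the contributing orbits are indexed by the pairs $(c,d)$ with $\gcd(c,Dd)=1$.

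The same pairs index the cosets in $N\backslash\Gamma_0(D)$, through $\gamma=\smat uv{-Dd}c$. We may therefore represent the orbit of $(c,d)$ by
\[
 \delta=\mat{\ell_0}001\gamma\,W=\mat{\ell_0Dv}{-\ell_0u}{Dc}{Dd}.
\]
For this representative, $e_{\ell'}|\delta=\ell_0^{k/2}\,e_\ell|\gamma W$. Also $D\mid a$ and $uc\equiv1\ (\mathrm{mod}\ D)$, so Lem.~\ref{lemGauss} gives $G(a,c)=\chi(u)\chi(\ell')\epsilon_{\overline\chi}\sqrt D$. Thus (\ref{step2}) becomes
\[
 B=\epsilon_{\overline\chi}\,\frac{\ell^\kappa}{2}\sum_{\gamma\in N\backslash\Gamma_0(D)}\chi(\gamma_{11})\;e_\ell|\gamma W=\epsilon_{\overline\chi}\,\ell^\kappa P_\ell^\chi|W .
\]
By Lem.~\ref{lemPet} we have $\ell^\kappa P_\ell^\chi=A$, and (\ref{key}) follows.

\subsection{Step 4: Inserting the test function}

Evaluating (\ref{key}) at $-1/(Dz)$ gives $\epsilon_{\overline\chi}A(z)=(-\sqrt D\,z)^{-k}B(-1/(Dz))$, that is,
\[
 \epsilon_{\overline\chi}\sum_{n\ge1}\alpha(n)\,n^\kappa e(nz)=\frac{i^k}{\sqrt D}\sum_{n\ge1}\beta(n)\Big(\frac nD\Big)^{\kappa}(z/i)^{-k}\,e\Big(-\frac{n}{Dz}\Big).
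\]
Multiply by the function $\phi(z)$ of Lem.~\ref{lemarch} and integrate term by term. This is justified on the left by $|e(nz)|=e^{-2\pi n}$, and on the right by the bound in that lemma. By (\ref{superpose}),
\begin{equation}\label{genVor}
 \epsilon_{\overline\chi}\sum_{n\ge1}\alpha(n)\,g(n)=\frac{i^k}{\sqrt D}\sum_{n\ge1}\beta(n)\,(\Hk g)\Big(\frac nD\Big).
\end{equation}
For primitive $\chi$ we have $\epsilon_\chi\epsilon_{\overline\chi}=\chi(-1)$, and (\ref{genVor}) is Thm.~\ref{thmVor}. \qed

\section{Proof of Theorem \ref{thmFE}}\label{deduceFE}

Let $\chi$ be any character with $\epsilon_{\overline\chi}\ne0$, and take $\mathcal{B}=\mathcal{B}^*$. Put $\omega_f:=i^k\,\overline{a_f(D)}/\epsilon_{\overline\chi}$.

\subsection{Isolating a single form}\label{isolate}

Assumption \ref{assu} gives
\begin{equation}\label{useassu}
 \beta(n)=\sumh\overline{a_f(\ell')}\;\overline{a_f(\ell_0)}\;\overline{a_f(D)}\;\overline{a_f(n)}=\sumh\overline{a_f(\ell)}\;\overline{a_f(D)}\;\overline{a_f(n)} .
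\end{equation}
We claim that every $f\in\mathcal{B}^*$ and every $g\in C_c^\infty(0,\infty)$ satisfy
\begin{equation}\label{single}
 \sum_{n\ge1}a_f(n)\,g(n)=\frac{\omega_f}{\sqrt D}\sum_{n\ge1}\overline{a_f(n)}\,(\Hk g)\Big(\frac nD\Big).
\end{equation}
Let $E_f$ be the difference of the two sides. By (\ref{genVor}) and (\ref{useassu}), we have $\sum^h_f\overline{a_f(\ell)}\,E_f=0$ for all $\ell\ge1$. So every Fourier coefficient of the cusp form $\sum^h_f\overline{E_f}\,f$ vanishes. As $\mathcal{B}^*$ is a basis, each $E_f$ is zero.

\subsection{End game}\label{endgame}

For $t>0$, apply (\ref{single}) to the function $x\mapsto g(tx)$:
\[
 \theta(t):=\sum_{n\ge1}a_f(n)\,g(nt)=\frac{\omega_f}{t\sqrt D}\sum_{n\ge1}\overline{a_f(n)}\,(\Hk g)\Big(\frac n{Dt}\Big).
\]
The first expression vanishes for large $t$. By Lem.~\ref{lemarch}, the second is $O(t^r)$ for every $r$ as $t\to0$. Hence $\widetilde\theta$ is entire. Integrating each expression term by term, and using (\ref{localFE}) for the second, we find
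\begin{align*}
 \widetilde\theta(s)&=\widetilde g(s)\,\LL(s,f) && (\re s>3/2),\\
 \widetilde\theta(s)&=\widetilde g(s)\,\omega_f\,D^{\frac12-s}\,\frac{\gamma_k(1-s)}{\gamma_k(s)}\,\overline{\LL}(1-s,f) && (\re s<-1/2).
\end{align*}
For $g\ne0$, the first line continues $\LL(s,f)$ meromorphically as $\widetilde\theta/\widetilde g$. The continuation is unique, and at any given point some $\widetilde g$ is non-zero. So $\LL(s,f)$ is entire, and so is $\overline{\LL}(s,f)=\overline{\LL(\overline s,f)}$. The second line now gives
\begin{equation}\label{genFE}
 \LL(s,f)=\frac{i^k\,\overline{a_f(D)}}{\epsilon_{\overline\chi}}\,D^{\frac12-s}\,\frac{\gamma_k(1-s)}{\gamma_k(s)}\,\overline{\LL}(1-s,f)
\end{equation}
for $\re s<-1/2$, and hence on all of $\C$. For primitive $\chi$ we have $1/\epsilon_{\overline\chi}=\chi(-1)\epsilon_\chi$, which proves Thm.~\ref{thmFE}. \qed

\section{The case of trivial nebentypus (Theorem \ref{thmtriv})}

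\subsection{When \texorpdfstring{$D$}{D} is square-free}

For the trivial character, $\epsilon_{\overline\chi}\sqrt D$ is the sum of the primitive $D$-th roots of unity, which is $\mu(D)=\pm1$. Thus $1/\epsilon_{\overline\chi}=\mu(D)\sqrt D$, and parts (1) and (2) are (\ref{genVor}) and (\ref{genFE}).

\subsection{When \texorpdfstring{$D=1$}{D=1}}

Here the two identities of Lem.~\ref{lemPet} have the same right-hand side, so $\beta(n)=\alpha(n)$ for any orthogonal basis. Using this in place of (\ref{useassu}), the argument of Sect.~\ref{isolate} gives
\[
 \sum_{n\ge1}a_f(n)\,g(n)=i^k\sum_{n\ge1}a_f(n)\,(\Hk g)(n)
\]
for each member of the basis, and by linearity for every cusp form $f$. Part (3) follows from Sect.~\ref{endgame}, with $i^ka_f(n)$ in place of $\omega_f\overline{a_f(n)}$. \qed

\begin{thebibliography}{99}

\bibitem{AL70} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

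\bibitem{AL78} A. O. L. Atkin and W.-C. W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. \textbf{48} (1978), 221--243.

\bibitem{DW} T. Deng and D. Wu, \emph{A trace formula derivation of the functional equation for symmetric square $L$-functions}, arXiv:2606.15729 (2026).

\bibitem{Hecke} E. Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung}, Math. Ann. \textbf{112} (1936), 664--699.

\bibitem{Her12} P. E. Herman, \emph{The functional equation and beyond endoscopy}, Pacific J. Math. \textbf{260} (2012), 497--513.

\bibitem{Iw97} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Grad. Stud. Math. \textbf{17}, Amer. Math. Soc., 1997.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{KMV} E. Kowalski, Ph. Michel and J. VanderKam, \emph{Rankin--Selberg $L$-functions in the level aspect}, Duke Math. J. \textbf{114} (2002), 123--191.

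\bibitem{KL} C.-H. Kwan and W. H. Leung, \emph{Trace formula and functional equation}, arXiv:2410.16921 (2024).

\bibitem{Lan04} R. P. Langlands, \emph{Beyond endoscopy}, in: Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004, 611--697.

\bibitem{Li75} W.-C. W. Li, \emph{Newforms and functional equations}, Math. Ann. \textbf{212} (1975), 285--315.

\bibitem{Ven02} A. Venkatesh, \emph{Limiting forms of the trace formula}, Ph.D. thesis, Princeton University, 2002.

\bibitem{Ven04} A. Venkatesh, \emph{``Beyond endoscopy'' and special forms on $\mathrm{GL}(2)$}, J. Reine Angew. Math. \textbf{577} (2004), 23--80.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
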